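# Certified Quantum Measurement of Many Majorana Fermions with Size-Independent Robustness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a self-test for parity measurements on any even number $2n\ge6$ of Majorana modes. Each round measures at most three pair parities, and the only structural assumption is that parities on disjoint modes commute. If the expectation values are within $\epsilon$ of ideal, a single isometry identifies all $n(n-1)$ tested parities with their ideal counterparts up to $O(\sqrt\epsilon)$, with a constant independent of $n$. The same data certify an ideal subspace of dimension $2^{n-1}$, on which the bound holds in operator norm and extends to measurement-only braiding. For six modes the test is that of Irfan, Mayer, Ortiz and Knill. There, for $\epsilon\le1/30$, we lower their state infidelity from $14\epsilon$ to $1.6\epsilon$ and their largest operator infidelity from $69.5\epsilon$ to $4.7\epsilon$.

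## I. Introduction

In several designs for a topological quantum computer, the elementary operation is a measurement of the joint parity of Majorana modes [2]. Even braiding can be reduced to such measurements [3]. It is therefore important to check, without a microscopic model of the apparatus, that the measured observables obey the Majorana algebra.

Irfan, Mayer, Ortiz and Knill [1] showed how to do this for six modes. Five expectation values determine six parities and a two-qubit state, with infidelities linear in the experimental error. They left open how far their constants can be improved, how their ideal subspace relates to an extraction map, and whether braiding can be certified.

A processor contains many modes, and this raises a further problem. Certifying each group of six separately does not show that the groups fit into one fermionic system. A direct attempt to join them writes a distant parity as a long product of nearby ones, and the error grows with the length of the product. A test that tolerates a fixed noise rate per measurement needs both short contexts and bounds that do not grow with the device.

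We show that both requirements can be met. We apply the six-mode test to every triple of fermionic sites and prove a global statement with no loss in the number of modes. The proof yields an extraction map and an ideal subspace from one construction, and it covers braiding by measurement. A separate argument sharpens the six-mode constants.

Section II reviews Majorana parities and earlier self-tests, and Sec. III states the results. Rigidity is proved in Sec. IV and robustness in Sec. V. Section VI discusses the contextuality witness and open problems. Four appendices contain supporting arguments.

## II. Background

### A. Majorana Fermions

Let $\mathcal F$ be the Fock space of $n\ge3$ fermionic sites, with annihilation operators $c_j$, occupations $N_j=c_j^\dagger c_j$ and vacuum $|0\rangle$. Each site carries a *left* mode $\gamma_j=c_j+c_j^\dagger$ and a *right* mode $\tilde\gamma_j=i(c_j-c_j^\dagger)$. The parities
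$$P_{jk}=i\gamma_j\tilde\gamma_k$$
are real symmetric matrices in the occupation basis. They satisfy $P_{jj}=1-2N_j$, and $P_{jk}|0\rangle=c_j^\dagger c_k^\dagger|0\rangle$ for $j\ne k$. For distinct $j,k,l$,
$$P_{jk}P_{kj}=-P_{jj}P_{kk},\qquad P_{jk}P_{kl}P_{lj}=P_{jj}P_{kk}P_{ll}.\tag{1}$$

Let $G_n$ be the graph on the $2n$ modes with an edge $(j,k)$ from left mode $j$ to right mode $k$ whenever $j\neq k$. It is connected and bipartite, with diameter three. The parities on the edges of any connected spanning subgraph generate all even operators. They act irreducibly on each of the two sectors $\mathcal F_\pm$ of fixed total parity, which have dimension $2^{n-1}$.

A *word* $w=e_1\cdots e_d$ is a sequence of edges. We write $|w|=d$ and $P(w)=P_{e_1}\cdots P_{e_d}$, and use the same notation for other families of operators. A word is *closed* if it touches every mode an even number of times. In that case $P(w)=\pm1$.

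### B. Quantum Self-testing

A self-test infers a state and measurements from outcome statistics, up to an isometry [4]. It is *rigid* if ideal statistics force the ideal realization, and *robust* if this persists approximately under errors.

The closest successor to Ref. [1] is the work of Santos, Jebarathinam and Augusiak [5], who certify $n$ qubits under compatibility assumptions. Their contexts contain $n$ observables, so a fixed noise rate per measurement erases the signal as $n$ grows. Sharma et al. [6] replace compatibility by temporal correlations, and Ghosh and Singh [7] treat parallel composition of contextuality self-tests.

In the Bell setting, Majorana nonlocality was studied in Ref. [8], and families of anticommuting Majorana operators are self-tested in Refs. [9,10]. For $n$ such operators, the squared measurement error in Ref. [10] is $O(n\epsilon)$. Size-independent robustness is known for the Pauli braiding test [11] and for a multipartite Bell test [12], both of which use global correlations. These Bell tests rest on different assumptions and are not directly comparable with ours.

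Our setting differs in that the tests are short and the observables do not split into independent qubits. Short relations alone are generally not enough: pairwise commutation on a state can hold in polynomial dimension [13], and pairwise commutation relations are not stable uniformly in the number of generators [14]. We show that the exact commutation of disjoint parities, already assumed in Ref. [1], removes this obstruction for Majorana parities.

We use several known tools. These are teleportation [15], group averaging as in the Gowers–Hatami theorem [16], Ramanujan graphs [17], spectral recovery of signs [18], and perturbation of polar factors [19]. Apart from the existence of Ramanujan graphs, we prove the versions we need.

## III. Statement of Results

The device has a unit vector $\psi$ in a Hilbert space $\mathcal H$ and a Hermitian involution $A_e$ for each edge $e$ of $G_n$. We assume only that **operators on disjoint edges commute**:
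$$[A_{jk},A_{lm}]=0\qquad\text{if } j\ne l\text{ and }k\ne m .$$
Mixed states can be purified. By Proposition 1 of Ref. [1], two-outcome POVMs can be dilated to projective measurements without losing any commutation relation. For such devices our theorems refer to the dilation.

The contexts are the two-cycles and three-cycles of site labels. The device *passes with error $\epsilon$* if, for all distinct $j,k,l$,
$$-\langle A_{jk}A_{kj}\rangle\ge1-\epsilon,\qquad\langle A_{jk}A_{kl}A_{lj}\rangle\ge1-\epsilon.\tag{2}$$
By Eq. (1), the ideal device in its vacuum has $\epsilon=0$. If each of its outcomes is flipped independently with probability $p$, it passes with $\epsilon=6p$ for every $n$.

For $n=3$ the graph is a hexagon, and the contexts are the rows and columns of this table:

| $a_1=A_{23}$ | $a_2=A_{31}$ | $a_3=A_{12}$ |
|---|---|---|
| $b_1=A_{32}$ | $b_2=A_{13}$ | $b_3=A_{21}$ |

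Negating $b_1$ and $b_2$ gives exactly the test of Ref. [1].

**Theorem 1 (Rigidity).** *If $\epsilon=0$, the rule $P(w)|0\rangle\mapsto A(w)\psi$ defines an isometry of $\mathcal F_+$ onto an invariant subspace of $\mathcal H$. It sends $|0\rangle$ to $\psi$ and intertwines each $P_e$ with $A_e$.*

Our main result is the following. Identity operators on auxiliary spaces are omitted.

**Theorem 2 (Size-independent robustness).** *Let $n\ge3$ and $C=7200$, and suppose the device passes with error $\epsilon$. There is an isometry $V:\mathcal H\to\mathcal F\otimes\mathcal K$, depending only on the operators $A_e$, such that*

*(i) $\|VA(w)\psi-P(w)V\psi\|\le C|w|\sqrt\epsilon$ for every word $w$;*

*(ii) $\|N_jV\psi\|\le3C\sqrt\epsilon$ for every site $j$.*

*Moreover, for one of the two sectors $\mathcal F_\pm$ there is an isometry $T:\mathcal F_\pm\to\mathcal H\otimes\mathcal K'$ such that*

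*(iii) $\|A_eT-TP_e\|\le150\,C\sqrt\epsilon$ in operator norm, for every edge $e$.*

*For words in the edges of a fixed spanning path of $G_n$, a simpler isometry satisfies (i) with $C=46$.*

Part (iii) implies that every operator fidelity in the sense of Ref. [1], namely $2^{1-n}\operatorname{Tr}(P_eT^\dagger A_eT)$, is $1-O(\epsilon)$ uniformly in $n$. Part (ii) bounds the state error per site, and gives vacuum fidelity $1-O(n\epsilon)$ by a union bound. A per-site bound is the appropriate one under local noise, since independent excitations at rate $p$ reduce the vacuum fidelity to $(1-p)^n$.

The order $\sqrt\epsilon$ is optimal. Suppose some isometry satisfies (i) for $|w|\le3$, and (ii), with both right-hand sides equal to $\eta$. By Eq. (1), each context then maps $\psi$ to within $7\eta$ of its ideal value $\pm\psi$. The device therefore passes with error $49\eta^2/2$.

**Corollary 1 (Measurement sequences).** *Consider any adaptive sequence of $d$ projective measurements of the $A_e$, with the usual projective state update. Let $J$ be its isometry, including the outcome record, and let $\hat J$ be the ideal one. Then $\|JT-T\hat J\|\le150\,Cd\sqrt\epsilon$.*

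For six modes we obtain small constants in the original formulation.

**Theorem 3 (Six modes).** *Let $n=3$, and suppose the device passes with error $\epsilon\le1/30$. There is an isometry $T:\mathcal F_+\to\mathcal H$ such that, for all six edges,*
$$|\langle\psi|T|0\rangle|^2\ge1-1.6\,\epsilon,\qquad\tfrac14\operatorname{Tr}(P_eT^\dagger A_eT)\ge1-\frac{17\,\epsilon}{8(1-3\sqrt\epsilon)}\ge1-4.7\,\epsilon .$$

Theorem 2 of Ref. [1] gives state infidelity $14\epsilon$, and operator infidelities $0$, $12.5\epsilon$ and $69.5\epsilon$ for the three columns. Our choice of subspace spreads the error evenly over the six operators.

## IV. Rigidity of Majorana Fermion Parity Measurements

Put $\theta=\sqrt{2\epsilon}$. Equation (2) implies
$$\|(A_{jk}+A_{kj})\psi\|\le\theta,\qquad\|(A_{jk}A_{kl}-A_{lj})\psi\|\le\theta.\tag{3}$$
These relations hold only on $\psi$. The first lemma shows that they nevertheless imply every other relation, at a cost linear in its length.

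**Lemma 1.** *If $P(w)|0\rangle=\sigma|0\rangle$ with $\sigma=\pm1$, then $\|A(w)\psi-\sigma\psi\|\le\frac52|w|\theta$.*

*Proof.* A *move* is one of the substitutions $A_{jk}\psi\to-A_{kj}\psi$ or $A_{jk}A_{kl}\psi\to A_{lj}\psi$ at the right end of a word. The remaining factors are unitary, so a move changes the vector by at most $\theta$.

A *pairing* $\mu$ is a set of edges in which no site label occurs twice, in either position. Its operators commute with one another and with all operators on other sites. Any one of its edges can therefore be reversed with one move.

We reduce $A_{jk}A(\mu)\psi$ to $\pm A(\mu')\psi$ for a new pairing $\mu'$. Edges of $\mu$ containing neither $j$ nor $k$ commute with every operator used below. There are four cases.

1. Neither $j$ nor $k$ occurs in $\mu$. Add $(j,k)$, with no moves.
2. Exactly one occurs. After at most one reversal, use $A_{jk}A_{lj}\psi=A_{lj}A_{jk}\psi\to A_{kl}\psi$ or $A_{jk}A_{km}\psi\to A_{mj}\psi$. This takes at most two moves.
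3. They are paired with each other. After at most one reversal, use $A_{jk}^2=1$.
4. They are paired with $l$ and $m$, respectively. After at most two reversals, use
$$A_{jk}A_{lj}A_{km}\psi=A_{lj}A_{jk}A_{km}\psi\to A_{lj}A_{mj}\psi\to-A_{lj}A_{jm}\psi\to-A_{ml}\psi .$$
This takes at most five moves.

Process $w$ from right to left, starting from the empty pairing. The same steps are exact for the ideal device, where a nonempty pairing creates particles. Hence the final pairing is empty and the final sign is $\sigma$.

Case 1 adds one edge, case 2 preserves the number of edges, and cases 3 and 4 remove one. So case 1 occurs as often as cases 3 and 4 together, and there are at most $5|w|/2$ moves in total. ∎

*Proof of Theorem 1.* It suffices to show that $\langle\psi|A(w)|\psi\rangle=\langle0|P(w)|0\rangle$ for all words, since the two spanning families then have the same Gram matrix.

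The vector $P(w)|0\rangle$ is, up to sign, an occupation basis state. If it is the vacuum, Lemma 1 applies. Otherwise some context $u$ takes opposite values on it and on the vacuum. One may take a two-cycle on an occupied and an empty site, or any three-cycle if all sites are occupied.

Apply Lemma 1 to the word $A(w)^\dagger A(u)A(w)$. It shows that $A(w)\psi$ and $\psi$ are eigenvectors of $A(u)$ with opposite eigenvalues, so they are orthogonal. ∎

## V. Robustness to Errors

The map $V$ teleports the device into a trusted copy of $\mathcal F$. Measuring every joint parity would disturb the state too much, so we measure only a bounded number at each mode. An expander graph then lets us recover the teleportation correction from the noisy outcomes.

### A. Layers of Joint Parity Measurements

Let $\Omega$ be the maximally entangled state of two copies $\mathcal F,\mathcal F'$ in the occupation basis. Define
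$$\Psi=\psi\otimes\Omega,\qquad B_e=A_e\otimes P_e\quad\text{on }\mathcal H\otimes\mathcal F .$$
The $B_e$ are involutions that commute on disjoint edges. For a closed word, $P(w)=\pm1$, so Lemma 1 gives
$$\|B(w)\Psi-\Psi\|\le\tfrac52|w|\theta.\tag{4}$$

Fix $D$ matchings of $G_n$, called *layers*, and give each edge of each layer a record qubit. For a bit string $x$ on these $r$ qubits, let $U_x$ be the product of the selected $B_e$, with layer 1 acting first. Define the isometry
$$M=2^{-r/2}\sum_x|x\rangle\otimes U_x .$$
It measures the layers in order. The outcome for an edge $f$ is the eigenvalue of the bit flip $S_f$ on its record qubit.

**Lemma 2.** *Let $w,u$ be words and let $y$ be a list of measured edges. Suppose the concatenation $wuy$ is closed and touches at most $m$ modes. Then*
$$\|B(w)M\Psi-S(y)MB(u)\Psi\|\le\tfrac52\big[\,|w|+|u|+2(2^D-1)m\,\big]\theta .$$

*Proof.* The square of the left side is
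$$\mathbb E_x\big\|B(u)^\dagger U_{x+y}^\dagger B(w)U_x\Psi-\Psi\big\|^2 .$$
Let $Z$ be the set of modes touched by $wuy$. In $U_{x+y}^\dagger B(w)U_x$, an edge of layer $D$ that misses $Z$ appears on both sides or on neither. It commutes with everything in between, so it cancels.

At most $m$ edges of that layer meet $Z$. Add their endpoints to $Z$, which at most doubles its size, and repeat with layer $D-1$, and so on. The surviving edges lie in a set of at most $(2^D-1)m$ edges, which we call the *cone* of $Z$. The cone does not depend on $x$.

What remains is a closed word of length at most $|w|+|u|+2(2^D-1)m$, and Eq. (4) applies. ∎

### B. Decoding the Outcomes

Appendix A provides three perfect matchings of $G_n$ whose union, counted with multiplicity, has second-largest adjacency eigenvalue at most $2\sqrt2$. Fix these matchings. Below, $\mathbb E_f$ averages over their $3n$ edges and $\mathbb E_v$ over the $2n$ modes. Appendix B proves the following lemma.

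**Lemma 3.** *For every choice of signs $s_f$ on these edges there are signs $t_v$ on the modes with this property. For any vectors $\phi_v$ in a Hilbert space, there is a vector $\omega$ such that*
$$\mathbb E_v\|t_v\phi_v-\omega\|^2\le64\;\mathbb E_{f=\{v,v'\}}\|\phi_v-s_f\phi_{v'}\|^2 .$$

Let $M$ measure the three matchings, and put $\chi=M\Psi$. Applying Lemma 3 to the outcomes defines commuting involutions $t_v$ on the records.

Choose a root mode. For each mode $v$, choose a shortest path $w_v$ in $G_n$ from the root to $v$, and set
$$\phi_v=B(w_v)\chi,\qquad Q_{vv'}=B(w_{v'})^\dagger B(w_v).$$
If $v,v'$ lie on opposite sides, $Q_{vv'}$ is a word of length at most five on at most six modes. Only $v$ and $v'$ occur in it an odd number of times. For a measured edge $f=\{v,v'\}$, Lemma 2 therefore gives
$$\|\phi_v-S_f\phi_{v'}\|=\|(Q_{vv'}-S_f)\chi\|\le\tfrac52(5+84)\theta=222.5\,\theta .$$
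Apply Lemma 3 in each joint eigenspace of the $S_f$ and add the squared norms. We obtain a vector $\omega$ for which $\alpha_v=\|t_v\phi_v-\omega\|$ satisfies
$$(\mathbb E_v\alpha_v^2)^{1/2}\le1780\,\theta.\tag{5}$$

This controls an average mode. To control every mode we add a fourth, random layer. Let $N_c$ measure the matching $\{(j,j+c)\}$, with labels modulo $n$, and let
$$N=(n-1)^{-1/2}\sum_{c=1}^{n-1}|c\rangle\otimes N_c,\qquad L=NM .$$
Given $c$, let $f(v)$ be the edge of this matching at $v$, and let $v^*$ be its other endpoint. Define
$$\tau_v=S_{f(v)}\,t_{v^*},\qquad\tau_e=\tau_v\tau_{v'}\quad\text{for }e=\{v,v'\}.$$
These are commuting involutions on the records, controlled by $c$.

**Lemma 4.** *For every edge $e$ of $G_n$, $\|(B_e-\tau_e)L\Psi\|\le4900\,\theta$.*

*Proof.* Write $e=\{v,v'\}$. For fixed $c$, put $f=f(v)$ and $g=f(v')$. Operators within a layer commute, so $S_fN_c=N_cB_f$, and likewise for $g$. Hence
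$$\|N_cB_e\chi-\tau_eN_c\chi\|=\|(B_gB_fB_e-t_{v^*}t_{v'^*})\chi\| .$$

The modes occurring an odd number of times in $gfe$ are exactly $v^*$ and $v'^*$, also when $f=g=e$. Thus $Q_{v^*v'^*}^\dagger B_gB_fB_e$ is a closed word of length at most eight, on at most eight modes. Lemma 2 gives
$$\|(B_gB_fB_e-Q_{v^*v'^*})\chi\|\le\tfrac52(8+112)\theta=300\,\theta .$$
In addition,
$$\|(Q_{v^*v'^*}-t_{v^*}t_{v'^*})\chi\|=\|t_{v^*}\phi_{v^*}-t_{v'^*}\phi_{v'^*}\|\le\alpha_{v^*}+\alpha_{v'^*}.$$

The numbers $\alpha_v$ do not depend on $c$. As $c$ varies, $v^*$ and $v'^*$ each run over $n-1$ distinct modes, on opposite sides. Therefore
$$\mathbb E_c(\alpha_{v^*}+\alpha_{v'^*})^2\le\frac{4n}{n-1}\,\mathbb E_v\alpha_v^2\le6\,\mathbb E_v\alpha_v^2 .$$
With Eq. (5), this yields $\|NB_e\chi-\tau_eN\chi\|\le(300+1780\sqrt6)\theta$.

Finally, take $u=w$ in Lemma 2, once with $D=3$ and once with $D=4$ for each $c$. We get
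$$\|(B_eM-MB_e)\Psi\|\le75\,\theta,\qquad\|(B(w)L-LB(w))\Psi\|\le155|w|\theta.\tag{6}$$
So $B_eL\Psi$ is within $230\,\theta$ of $NB_e\chi$. The lemma follows because $530+1780\sqrt6<4900$. ∎

### C. The Extraction Map

*Proof of Theorem 2(i) and (ii).* Let $Y$ be the unitary that, controlled on the records, applies the product of the Majorana operators of all modes with $\tau_v=-1$, in a fixed order. Conjugation by one Majorana operator negates exactly the parities containing it. Hence $Y^\dagger P_eY=\tau_eP_e$.

With $Y$ acting on $\mathcal F'$, define
$$V\varphi=Y_{\mathcal F'}\,L(\varphi\otimes\Omega).$$
The output system is $\mathcal F'$, and all other registers form $\mathcal K$.

Since $P(w)$ is real orthogonal, $A(w)\psi\otimes\Omega=P(w)_{\mathcal F'}B(w)\Psi$. The operator $P(w)_{\mathcal F'}$ commutes with $L$, and $YP(w)=P(w)Y\tau(w)$. It follows that
$$\|VA(w)\psi-P(w)V\psi\|=\|LB(w)\Psi-\tau(w)L\Psi\|.\tag{7}$$
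The $\tau_e$ commute with all the $B_e$, so Lemma 4 telescopes along the word. Together with Eq. (6), it bounds Eq. (7) by $(155+4900)|w|\theta\le7200|w|\sqrt\epsilon$. This proves (i).

For (ii), take $u=(j,k)(k,l)(l,j)(j,k)(k,j)$. Equation (1) gives $1+P(u)=2N_l$, and Eq. (3) gives $\|A(u)\psi+\psi\|\le2\theta$. By (i),
$$2\|N_lV\psi\|\le5C\sqrt\epsilon+2\theta\le6C\sqrt\epsilon .$$

For a spanning path no decoding is needed. Measure its edges in two layers, and let $L$ be this measurement. A path has no cycles, so we can choose $\tau_v$ with $\tau_f=S_f$ on all its edges. Equation (7) is unchanged. Lemma 2 with $D=2$ bounds it by $\frac52(1+12)|w|\theta\le46|w|\sqrt\epsilon$. ∎

### D. The Ideal Subspace

*Proof of Theorem 2(iii).* Now apply the correction to $\mathcal F$, and put $\Phi=Y_{\mathcal F}L\Psi$. By Lemma 4, $\|(B_e-1)\Phi\|\le4900\,\theta$ for every edge.

One parity sector $\mathcal F_\pm$ of the register $\mathcal F$ carries at least half the weight of $\Phi$. Project onto it and normalize. The projection commutes with every $B_e$, so the bound becomes $\kappa=4900\sqrt2\,\theta=9800\sqrt\epsilon$.

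Write the resulting vector as $2^{(1-n)/2}\sum_iR|i\rangle\otimes|i\rangle$, where $R$ maps $\mathcal F_\pm$ into $\mathcal H$ tensored with the remaining registers. Use the norm $\|X\|_*^2=2^{1-n}\operatorname{Tr}X^\dagger X$. Then $\|R\|_*=1$ and $\|A_eR-RP_e\|_*\le\kappa$. Telescoping gives
$$\|A(w)R-RP(w)\|_*\le|w|\kappa.\tag{8}$$

We average $R$ to make it an isometry. The matchings $\{(j,j+1)\}$ and $\{(j,j+2)\}$ form a spanning cycle. For $y\in\{0,1\}^{2n}$, let $A_y$ and $P_y$ be the corresponding two-layer products. Irreducibility and Schur's lemma give, for every operator $X$ on $\mathcal F_\pm$,
$$\mathbb E_y\,P_yXP_y^\dagger=2^{1-n}(\operatorname{Tr}X)\,1.\tag{9}$$
Consequently
$$T=2^{-n}\sum_y|y\rangle\otimes A_yRP_y^\dagger$$
is an isometry. For an edge $e$,
$$(A_eT-TP_e)^\dagger(A_eT-TP_e)=\mathbb E_y\,P_yE_y^\dagger E_yP_y^\dagger,$$
where $E_y=A_y^\dagger A_eA_yR-RP_y^\dagger P_eP_y$.

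The cancellation in Lemma 2 applies equally to $A$ and $P$. It shows that $E_y=A(w)R-RP(w)$ for a word of length at most $13$. This word depends only on the at most six bits of $y$ in the cone of $e$. Thus $E_y$ takes at most $64$ values $E$, each with $\|E\|_*\le13\kappa$ by Eq. (8).

For each such value, enlarge its part of the average to include all $y$. This only adds positive operators, and Eq. (9) evaluates the result as $\|E\|_*^2\,1$. Hence
$$\|A_eT-TP_e\|\le8\cdot13\,\kappa<150\,C\sqrt\epsilon .\qquad∎$$

*Proof of Corollary 1.* One measurement is the isometry $(|0\rangle\otimes1+|1\rangle\otimes A_e)/\sqrt2$, with the outcome read in the conjugate basis. It intertwines with its ideal counterpart up to $\|A_eT-TP_e\|/\sqrt2$. Choosing $e$ from earlier outcomes produces a direct sum, whose norm is the largest of these errors. Telescope over the $d$ steps. ∎

### E. Six Modes

*Proof of Theorem 3.* Hats denote ideal operators. The vectors $e_0=|0\rangle$ and $e_k=\hat a_k|0\rangle=-\hat b_k|0\rangle$, for $k=1,2,3$, form an orthonormal basis of $\mathcal F_+$. Both $\hat a_1$ and $\hat b_1$ exchange $e_2$ with $e_3$. They send $e_0$ to $e_1$ and $-e_1$, respectively.

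Define
$$v_0=\psi,\qquad v_k=\tfrac12(a_k-b_k)\psi,\qquad d_k=(a_k+b_k)\psi,$$
and let $T_0e_k=v_k$. By Eq. (3), $\|d_k\|\le\theta$. Direct substitution gives
$$a_1v_0-v_1=b_1v_0+v_1=\tfrac12d_1,$$
$$a_1v_2-v_3=(a_1a_2-a_3)\psi-\tfrac12a_1d_2+\tfrac12d_3,$$
$$b_1v_2-v_3=-(b_1b_2-b_3)\psi+\tfrac12b_1d_2-\tfrac12d_3 .$$
The first line has norm at most $\theta/2$, and the other two have norm at most $2\theta$. The errors on $e_1$ and $e_3$ have the same norms as those on $e_0$ and $e_2$, because $a_1,b_1$ are involutions. By symmetry, every edge satisfies the Hilbert–Schmidt bound
$$\|A_eT_0-T_0P_e\|_2^2\le2(\theta/2)^2+2(2\theta)^2=17\epsilon.\tag{10}$$

Let $K=T_0^\dagger T_0$, so that $K_{00}=1$, and put $\beta=(K_{01},K_{02},K_{03})$. Appendix C shows that
$$|\beta|\le2.11\sqrt\epsilon,\qquad\|K-1\|\le3\sqrt\epsilon.\tag{11}$$
Set $T=T_0K^{-1/2}$ and $\sigma=(1-3\sqrt\epsilon)^{1/2}>0.672$. Then $T$ is an isometry and $\sqrt K\ge\sigma$.

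Let $U=A_eTP_e$, $H=P_e\sqrt KP_e$ and $X=UH=A_eT_0P_e$. The Hermitian part of $1-U^\dagger T$ is positive semidefinite, so
$$\operatorname{Re}\operatorname{Tr}(X-T_0)^\dagger(U-T)=\operatorname{Re}\operatorname{Tr}\big[H(1-U^\dagger T)+\sqrt K(1-T^\dagger U)\big]\ge\sigma\|U-T\|_2^2 .$$
Cauchy–Schwarz and Eq. (10) give $\|U-T\|_2^2\le17\epsilon/\sigma^2$. Since $\|U-T\|_2^2=8-2\operatorname{Tr}(P_eT^\dagger A_eT)$, the operator bound follows.

For the state, $\langle\psi|T|0\rangle=(\sqrt K)_{00}$. The identity $\sqrt K=\frac12(1+K)-\frac12(K-1)^2(1+\sqrt K)^{-2}$ gives
$$(\sqrt K)_{00}\ge1-\frac{|\beta|^2}{2(1+\sigma)^2}.$$
Squaring, the fidelity is at least $1-(2.11/1.672)^2\epsilon\ge1-1.6\epsilon$. ∎

## VI. Discussion and Outlook

The test can be summarized by one contextuality witness, the average of the witness of Ref. [1] over all triples of sites:
$$W=\mathbb E_{\{j,k,l\}}\big[A_{jk}A_{kl}A_{lj}+A_{kj}A_{jl}A_{lk}-A_{jk}A_{kj}-A_{kl}A_{lk}-A_{lj}A_{jl}\big].$$
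For any classical assignment, the five terms of a triple multiply to $-1$. Noncontextual models therefore obey $\langle W\rangle\le3$, while the ideal value is $5$.

Appendix D shows that $\langle W\rangle\ge5-\delta$ alone implies parts (i) and (ii) of Theorem 2 with $\epsilon=\delta/2$, in root mean square over the site labels. A randomly chosen context fails with probability $(5-\langle W\rangle)/10$. With independent, identically prepared rounds, the number of rounds needed for a given accuracy is thus independent of $n$.

Corollary 1 certifies braiding by measurement on the ideal subspace. For example, when $n\ge4$, measuring $P_{34},P_{14},P_{24},P_{34}$ exchanges $\gamma_1$ and $\gamma_2$, up to known corrections that depend on the outcomes [3]. The actual sequence reproduces this to within $O(\sqrt\epsilon)$ on every input in the range of $T$, including entangled inputs.

For six modes and $\epsilon=0.1\%$, Theorem 3 bounds every operator infidelity by $0.24\%$ and the state infidelity by $0.16\%$. The corresponding worst-case figures in Ref. [1] are $6.95\%$ and $1.4\%$.

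Several questions remain. The all-edge constants in Theorem 2 establish the scaling but are far too large for experiments, and we have not shown that the constants in Theorem 3 are optimal. In Theorem 2 the prepared state is certified through $V$; we do not claim that it lies near the range of $T$. Exact commutation on disjoint modes is used in every cancellation, and it would be useful to know how much crosstalk can be tolerated. Braiding by physical transport also remains to be certified.

## Appendix A: An Expander in $G_n$

We use the following theorem of Marcus, Spielman and Srivastava [17]. For every $n$ and every $d\ge3$, there are $d$ perfect matchings between two sets of size $n$ whose union, as a multigraph, has all nontrivial adjacency eigenvalues at most $2\sqrt{d-1}$ in absolute value.

Take $d=3$ and $n\ge6$. The bipartite complement of this graph has minimum degree at least $n-3\ge n/2$, so Hall's theorem gives it a perfect matching. Label the right modes so that this matching is $\{(j,j)\}$. The three matchings then lie in $G_n$.

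For $3\le n\le5$, use $\{(j,j+1)\}$ twice and $\{(j,j+2)\}$ once. The nontrivial eigenvalues are $\pm\sqrt{5+4\cos(2\pi k/n)}$ for $1\le k<n$. Their absolute values are below $2\sqrt2$.

## Appendix B: Proof of Lemma 3

Put $\lambda=1-2\sqrt2/3$. Consider the quadratic form
$$q(g)=\tfrac12\mathbb E_{f=\{v,v'\}}|g_v-s_fg_{v'}|^2$$
on real functions, with inner product given by $\mathbb E_v$. Let $\nu_1\le\nu_2$ be its two lowest eigenvalues, with orthonormal eigenfunctions $g^{(1)},g^{(2)}$.

We have $\big||g_v|-|g_{v'}|\big|\le|g_v-s_fg_{v'}|$. The spectral gap of the unsigned graph therefore gives, for normalized $g$,
$$\lambda\big[1-(\mathbb E_v|g_v|)^2\big]\le q(g).\tag{B1}$$

Take $g=g^{(1)}\cos\vartheta+g^{(2)}\sin\vartheta$. The average of $\mathbb E_v|g_v|$ over $\vartheta$ is
$$\frac2\pi\,\mathbb E_v\sqrt{(g^{(1)}_v)^2+(g^{(2)}_v)^2}\le\frac{2\sqrt2}\pi .$$
Applying Eq. (B1) at an angle that does not exceed this average gives $\nu_2\ge(1-8/\pi^2)\lambda$.

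Define $t_v=\operatorname{sgn}g^{(1)}_v$, with $\operatorname{sgn}0=1$. Since $\mathbb E_v|g^{(1)}_v|\le1$, Eq. (B1) also gives
$$\mathbb E_v(g^{(1)}_v-t_v)^2=2\big(1-\mathbb E_v|g^{(1)}_v|\big)\le2\nu_1/\lambda .$$

For vectors $\phi_v$, set $\omega=\mathbb E_v\,g^{(1)}_v\phi_v$ and $\rho^2=\mathbb E_v\|\phi_v-g^{(1)}_v\omega\|^2$. Expansion in eigenfunctions gives $q(\phi)\ge\nu_1\|\omega\|^2+\nu_2\rho^2$. The triangle and Cauchy–Schwarz inequalities then yield
$$\mathbb E_v\|\phi_v-t_v\omega\|^2\le\Big(\rho+\sqrt{2\nu_1/\lambda}\,\|\omega\|\Big)^2\le\Big(\frac1{\nu_2}+\frac2\lambda\Big)q(\phi).$$
The lemma follows from $\frac1{2\lambda}\big[(1-8/\pi^2)^{-1}+2\big]<64$. ∎

## Appendix C: Derivation of Eq. (11)

Commuting Hermitian involutions $X,X'$ satisfy $|\langle X-X'\rangle|\le1-\langle XX'\rangle$. Hence each of
$$\langle a_1a_2-a_3\rangle,\qquad\langle b_1b_2-b_3\rangle,\qquad\langle a_3+b_3\rangle$$
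has absolute value at most $\epsilon$. From $a_k\psi=v_k+d_k/2$ and $b_k\psi=-v_k+d_k/2$ we obtain
$$\langle a_1a_2+b_1b_2\rangle=2K_{12}+\tfrac12\langle d_1|d_2\rangle,\qquad\langle a_1a_2-b_1b_2\rangle=\langle v_1|d_2\rangle+\langle d_1|v_2\rangle .$$

The first identity gives $|K_{12}|\le2\epsilon$, and the same holds for the other pairs. Also $K_{kk}=1-\|d_k\|^2/4\in[1-\epsilon/2,1]$. The lower $3\times3$ block of $K-1$ thus has norm at most $9\epsilon/2$.

Since $K_{03}=\frac12\langle a_3-b_3\rangle$, the second identity gives
$$|K_{03}|\le\epsilon+\tfrac12\big(|\langle v_1|d_2\rangle|+|\langle v_2|d_1\rangle|\big),$$
and similarly for $K_{01}$ and $K_{02}$. The Gram matrix of any two of $v_1,v_2,v_3$ has norm at most $1+2\epsilon$. So $\sum_{j\ne k}|\langle v_j|d_k\rangle|^2\le2\epsilon(1+2\epsilon)$ for each $k$. Therefore, for $\epsilon\le1/30$,
$$|\beta|\le\sqrt3\,\epsilon+\sqrt{3\epsilon(1+2\epsilon)}\le2.11\sqrt\epsilon,\qquad\|K-1\|\le|\beta|+\tfrac92\epsilon\le3\sqrt\epsilon .$$

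## Appendix D: Certification from the Witness Value

Suppose $\langle W\rangle\ge5-\delta$. The mean two-cycle error is then at most $\delta/3$, and the mean three-cycle error is at most $\delta/2$.

Take one copy of $\mathcal H$ for each permutation $\pi$ of the sites. Use the operators $\bigoplus_\pi A_{\pi e}$ and the state $(n!)^{-1/2}\bigoplus_\pi\psi$. This device passes with error $\delta/2$.

The map of Sec. V C is a fixed polynomial in the device operators, so here it has the form $\bigoplus_\pi V_\pi$. Theorem 2 gives, for every word $w$,
$$\mathbb E_\pi\|(V_\pi A(\pi w)-P(w)V_\pi)\psi\|^2\le C^2|w|^2\delta/2.\tag{D1}$$

Let $\Gamma_\pi$ be the unitary that permutes the sites of $\mathcal F$. Define an isometry on the original space by $V\varphi=(n!)^{-1/2}\bigoplus_\pi\Gamma_\pi V_\pi\varphi$. For a uniformly random relabeling $\pi'$, its mean squared error on $\pi'w$ is
$$\mathbb E_{\pi',\pi}\|(V_\pi A(\pi'w)-P(\pi^{-1}\pi'w)V_\pi)\psi\|^2 .$$
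The permutation $\pi^{-1}\pi'$ is uniform and independent of $\pi$. Conditioning on it and applying Eq. (D1) gives the bound $C^2|w|^2\delta/2$. The same relabeling gives $\mathbb E_j\|N_jV\psi\|^2\le9C^2\delta/2$.

## References

[1] A. A. M. Irfan, K. Mayer, G. Ortiz, and E. Knill, *Certified quantum measurement of Majorana fermions*, Phys. Rev. A **101**, 032106 (2020); arXiv:1904.12207.

[2] T. Karzig et al., Phys. Rev. B **95**, 235305 (2017).

[3] P. Bonderson, M. Freedman, and C. Nayak, Phys. Rev. Lett. **101**, 010501 (2008).

[4] D. Mayers and A. Yao, Quantum Inf. Comput. **4**, 273 (2004).

[5] R. Santos, C. Jebarathinam, and R. Augusiak, *Scalable noncontextuality inequalities and certification of multiqubit quantum systems*, arXiv:2202.07514.

[6] G. Sharma, C. Jebarathinam, S. Sazim, and R. Augusiak, *Certification of multi-qubit quantum systems with temporal inequalities*, arXiv:2404.02709.

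[7] D. Ghosh and J. Singh, *Robust and parallel semi-device-independent self-testing of distinct quantum systems*, arXiv:2611.40868.

[8] E. T. Campbell, M. J. Hoban, and J. Eisert, *Majorana fermions and non-locality*, arXiv:1305.1953.

[9] P. Michalski, A. Konderak, W. Bruzda, and R. Augusiak, *Device-independent certification of Majorana fermions and a new self-testing equivalence*, arXiv:2511.17764.

[10] A. Kulpe, G. Malavolta, S. Schmidt, and M. Walter, *The Grothendieck game and self-testing continuous groups*, arXiv:2610.06755.

[11] A. Natarajan and T. Vidick, *A quantum linearity test for robustly verifying entanglement*, Proc. STOC (2017).

[12] S. Cao, X. Zhang, F. Shi, and Q. Zhao, *Size-independent robustness in multipartite Bell self-testing*, arXiv:2608.30851.

[13] R. Chao, B. W. Reichardt, C. Sutherland, and T. Vidick, *Overlapping qubits*, arXiv:1701.01062.

[14] M. Chapman, T. Vidick, and H. Yuen, *Efficiently stable presentations from error-correcting codes*, arXiv:2311.04681.

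[15] C. H. Bennett et al., Phys. Rev. Lett. **70**, 1895 (1993).

[16] W. T. Gowers and O. Hatami, Sb. Math. **208**, 1784 (2017).

[17] A. W. Marcus, D. A. Spielman, and N. Srivastava, *Interlacing families IV: Bipartite Ramanujan graphs of all sizes*, arXiv:1505.08010.

[18] A. S. Bandeira, A. Singer, and D. A. Spielman, *A Cheeger inequality for the graph connection Laplacian*, arXiv:1204.3873; B. Alexeev, A. S. Bandeira, M. Fickus, and D. G. Mixon, *Phase retrieval with polarization*, arXiv:1210.7752.

[19] R.-C. Li, *New perturbation bounds for the unitary polar factor*, SIAM J. Matrix Anal. Appl. **16**, 327 (1995).
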